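# Quotients and crossed products of sectional algebras with topological coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordeiro described the sectional algebra of a quotient bundle with discrete coefficients, and deduced that the Steinberg algebra of a groupoid of germs is a crossed product. We extend both theorems to topological coefficients, and allow the acting inverse semigroupoid to be non-discrete. In general extra relations are needed. We find them, and give a necessary and sufficient condition for the original relations to suffice. For complex coefficients and a discrete inverse semigroupoid acting on a first countable étale groupoid, the crossed product theorem holds exactly when the action on the unit space has a Hausdorff groupoid of germs. Otherwise the two algebras are not even isomorphic as rings.

## 1. Previous results and what is new

Cordeiro [C, §5.4] proved two theorems.

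* **Quotient theorem.** A locally trivial congruence on a bundle $\pi$ induces a surjection $T:\mathcal A(\pi)\to\mathcal A(\pi/{\sim})$ of sectional algebras. If $\pi$ is a local homeomorphism and its zero section is saturated, then $\ker T$ is the group $I$ generated by differences of conjugate sections.
* **Crossed product theorem.** Let a discrete inverse semigroupoid $\mathcal S$ act on an ample groupoid $\Gamma$, and let $A$ be a discrete algebra. Then the Steinberg algebra over $A$ of the groupoid of germs is the crossed product of $A\Gamma$ by $\mathcal S$.

The second theorem extends results for actions on spaces [BG, D, CB]. There are also versions for sheaves of rings [GS] and discrete twists [S]. In all of these the coefficient bundle is étale. Crainic and Moerdijk [CM, §7] prove descent for compactly supported sections on non-Hausdorff spaces, but their sections are families of germs rather than functions.

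For Banach bundles, the known results use closures. Buss and Meyer [BM, Appendix B] describe the kernel associated with an open cover as a closed linear span, and they prove the crossed product theorem for full C\*-algebras. Buss, Exel and Meyer [BEM] enlarge the relations of the algebraic crossed product of a C\*-algebra so that it embeds in its completion; see also [aHT].

This paper proves the following.

1. **Theorem A** determines $\ker T$ without either of Cordeiro's two hypotheses. It covers all Fell bundles and a large class of topological coefficient algebras. It also characterises when $\ker T=I$.
2. **Theorem B** extends the crossed product theorem to these coefficients and to étale inverse semigroupoids acting on étale semigroupoids. Neither semigroupoid need be discrete, ample or Hausdorff.
3. **Theorem C** and its corollary decide, for groupoids, exactly how far "$A$ is discrete" can be weakened without changing the relations. Over $\mathbb R$ or $\mathbb C$, failure of the canonical isomorphism rules out every ring isomorphism.

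I know of no earlier versions of these criteria. The extra relations are modelled on [BEM], and for Fell bundles over groupoids with $\mathcal S$ discrete, their sufficiency is close to the embedding theorem there. Theorem A(1) is the easy case, in the spirit of [C] and [CM].

## 2. Definitions and statements

### 2.1 Bundles

Fix a unital topological ring $R$. An *étale semigroupoid* $X$ is a topological category without identities whose source and range maps $\mathfrak s,\mathfrak r$ are local homeomorphisms into a locally compact Hausdorff vertex space. It is *ample* if it has a basis of compact open sets. Put $B=\mathfrak s(X)$.

As in [C], étale semigroupoids are assumed locally $R$-normal. This is automatic under (T2) below. We use it only through partitions of unity [C, §2.2]: for a finite open cover $(N_i)$ of a compact $K\subseteq B$, there are $h_i\in C_c(N_i,R)$ with $\sum h_i=1$ on $K$.

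A *bundle* is a continuous $R$-bundle in the sense of [C]. Thus it is a continuous homomorphism $\pi:\Lambda\to X$ of topological semigroupoids that reflects composability. Its fibres are $R$-bimodules, its product is bilinear and balanced, and addition, scalar multiplication and the zero section are continuous. It is *étale* if $\pi$ is a local homeomorphism.

A *sheet* is an open set on which $\mathfrak s$ is injective. Sections on subsets are always extended by zero. For a sheet $U$, let $C_c(U,\pi)$ consist of the sections that are continuous on $U$ and vanish outside a compact subset of $U$. For open $D\subseteq X$, let $\mathcal A(D,\pi)$ be the sum of these groups over the sheets $U\subseteq D$.

The *sectional algebra* is $\mathcal A(\pi)=\mathcal A(X,\pi)$ with convolution. By partitions of unity, this agrees with [C]. For a topological $R$-algebra $A$, the sectional algebra of the trivial bundle $A\times X\to X$ is written $AX$.

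Call $\pi$ **tame** if the following hold.

* **(T1)** If a net $v_i$ converges to $0_x$ and $\pi(v_i)\to x'$, then $v_i\to0_{x'}$.
* **(T2)** $X$ is ample, or $0$ and $1$ are joined by a path in $R$.
* **(T3)** $X$ is locally metrizable, or the zero section is a $G_\delta$ in $\Lambda$.

Étale bundles over ample semigroupoids are tame. Under (T2), so is $A\times X$ whenever $A$ is metrizable or $X$ is locally metrizable.

All real or complex *Banach bundles*, in particular all Fell bundles, are tame. Indeed, their norm is upper semicontinuous, and $v_i\to0_x$ whenever $\|v_i\|\to0$ and $\pi(v_i)\to x$.

### 2.2 Quotients

Let $\pi:\Lambda\to X$ and $\bar\pi:\bar\Lambda\to Y$ be bundles, where $X$ and $Y$ have the same vertex space. A *quotient map* is a pair of continuous surjective homomorphisms $p:X\to Y$ and $q:\Lambda\to\bar\Lambda$ such that:

* $\bar\pi q=p\pi$, and $p$ preserves $\mathfrak s$ and $\mathfrak r$;
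* $q$ is a local homeomorphism mapping each fibre linearly onto a fibre.

These are the quotients by Cordeiro's locally trivial bundle congruences. By [C, §5.4],
$$T:\mathcal A(\pi)\to\mathcal A(\bar\pi),\qquad T\alpha(y)=\sum_{p(x)=y}q(\alpha(x)),$$
is a surjective algebra homomorphism.

Consider the differences
$$\alpha-\beta,\qquad \alpha\in C_c(U,\pi),\quad\beta\in C_c(V,\pi),\quad T\alpha=T\beta,$$
where $U,V$ are sheets. Let $J$ be the additive group they generate. Let $I$ be the subgroup generated by those with $p(U)=p(V)$.

Both are ideals. Indeed, if $\zeta\in C_c(W,\pi)$, then $\alpha*\zeta\in C_c(UW,\pi)$ and $p(UW)=p(U)p(W)$, and similarly on the other side. When the zero section is saturated, $q$ is injective on fibres and $I$ is Cordeiro's group of differences of conjugate sections.

Let $y\ne y'$ in $Y$ have the same source. A **bridge** from $y$ to $y'$ is a section $g$ of $\bar\pi$ that is continuous on $P$ and on $P'$ and vanishes outside $P\cap P'$, for some sheets $P\ni y$ and $P'\ni y'$ with $\mathfrak s(P)=\mathfrak s(P')$.

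A *lift* of an ultrafilter $\omega$ on $Y$ is an ultrafilter $\xi$ on $X$ with $p_*\xi=\omega$. Let $\approx_\omega$ be the equivalence relation on $Y$ generated by the pairs $(p(x),p(x'))$, where $x,x'$ are limits of one lift of $\omega$. The **linking condition** is:

> **(L)** If $g$ is a bridge from $y$ to $y'$, and $\omega$ is an ultrafilter that converges to $y$ and contains $\{g\ne0\}$, then $y\approx_\omega y'$.

**Theorem A.**

1. If $Y$ is Hausdorff, or every continuous local section of $\bar\pi$ has an open zero set, then $\ker T=I$. In particular, this holds if $\pi$ is étale.
2. If $\bar\pi$ is tame, then $\ker T=J$.
3. If $\ker T=I$, then (L) holds. The converse holds if $\pi$ and $\bar\pi$ are tame.

**Corollary A′.** Let $X$ be locally metrizable, and give $\mathbb C$ its usual topology. The kernel of $T:\mathbb CX\to\mathbb CY$ is $I$ if and only if, for each ultrafilter $\omega$ on $Y$, all limits of $\omega$ are $\approx_\omega$-equivalent. For Hausdorff $X$, this holds if and only if $Y$ is Hausdorff.

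### 2.3 Crossed products

Let $\mathcal S$ be an étale inverse semigroupoid and $\eta:\Omega\to\Gamma$ a bundle. A *$\wedge$-preaction* on $\eta$ [C, §§1.5, 5.2] gives isomorphisms $\theta_s:D_s\to D_{s^*}$, where each $D_s$ is an ideal of an ideal of $\Gamma$. They satisfy $\theta_{s^*}=\theta_s^{-1}$, and $\theta_{st}$ extends $\theta_s\theta_t$. They come with fibrewise linear lifts to the sets $\eta^{-1}(D_s)$, satisfying the same rules. Partial and global actions are special cases.

As in [C], we assume that $\theta$ is continuous and associative. Thus
$$X=\{(s,\gamma):\gamma\in D_s\},\qquad \Lambda=\{(s,v):\eta(v)\in D_s\}$$
are topological semigroupoids under $(s,a)(t,b)=(st,\theta_{t^*}(a\,\theta_t b))$. Put $\pi(s,v)=(s,\eta(v))$.

An *action* means such a $\theta$ together with a continuous anchor $\rho:\Gamma^{(0)}\to\mathcal S^{(0)}$ such that:

* $\rho(\mathfrak s\gamma)=\rho(\mathfrak r\gamma)=\mathfrak s(s)$ for $\gamma\in D_s$;
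* $D_U=\bigcup_{s\in U}D_s$ is open for every sheet $U\subseteq\mathcal S$.

We give $X$ the vertex space $\Gamma^{(0)}$, with $\mathfrak s(s,\gamma)=\mathfrak s\gamma$ and $\mathfrak r(s,\gamma)=\mathfrak r\theta_s\gamma$.

For an inverse semigroup the anchor is trivial. Cordeiro uses no anchor and assumes that $X$ is open in $\mathcal S\times\Gamma$. This is a special case: replace $\Gamma,\Omega,D_s$ by $\mathfrak s(\mathcal S)\times\Gamma$, $\mathfrak s(\mathcal S)\times\Omega$ and $\{\mathfrak s(s)\}\times D_s$. This does not change $\pi$.

For $\gamma\in D_U$, let $U_\gamma$ be the unique $s\in U$ with $\gamma\in D_s$. For $f\in\mathcal A(D_U,\eta)$, define $\delta_Uf(s,\gamma)=(s,f(\gamma))$ for $s\in U$, and zero elsewhere. These sections span the *naive crossed product*
$$\mathcal S\star\mathcal A(\eta):=\mathcal A(\pi).$$
Its elements can be viewed as families $s\mapsto F(s)$ of sections on $D_s$. With $\Theta_tf=\theta_t\circ f\circ\theta_{t^*}$, convolution becomes
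$$(FG)(r)=\sum_{st=r}\Theta_{t^*}\big(F(s)*\Theta_t(G(t))\big).$$
For discrete $\mathcal S$, this is the usual algebra $\bigoplus_s\delta_s\mathcal A(D_s,\eta)$.

Write $U\le V$ if each element of $U$ lies below an element of $V$. The *crossed product* $\mathcal S\ltimes\mathcal A(\eta)$ is the quotient by the ideal generated by
$$\delta_Uf-\delta_Vf,\qquad U\le V,\quad f\in\mathcal A(D_U\cap D_V,\eta).\tag{1}$$

Declare $(s,\gamma)\sim(t,\gamma)$ if $\gamma\in D_u$ for some $u\le s,t$, and use the same relation on $\Lambda$. The quotient is the *germ bundle* $\bar\pi:\bar\Lambda\to Y$ (Lemma 6). The map $T$ induces a surjection
$$\bar T:\mathcal S\ltimes\mathcal A(\eta)\to\mathcal A(\bar\pi).$$
Put
$$D_{U,V}=\{\gamma\in D_U\cap D_V:[U_\gamma,\gamma]=[V_\gamma,\gamma]\}.$$
If $\Gamma$ is a groupoid, let $Y_0=\{[s,b]:b\in D_s\cap\Gamma^{(0)}\}$. This is the groupoid of germs of the action on the unit space.

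**Theorem B.** For every action the following hold.

1. If $\eta$ is étale, then $\bar T$ is an isomorphism.
2. If $\eta$ is tame, then $\mathcal A(\bar\pi)$ is the quotient of $\mathcal S\star\mathcal A(\eta)$ by the additive span of
$$\delta_Uf-\delta_Vf,\qquad f\in\mathcal A(D_U,\eta)\cap\mathcal A(D_V,\eta),\quad f=0\text{ outside }D_{U,V}.\tag{2}$$
In this case $\bar T$ is an isomorphism if and only if (L) holds.
3. If $\Gamma$ is a groupoid and $Y_0$ is Hausdorff, then $\bar T$ is an isomorphism for every bundle $\eta$.

Part 1 has the following form in Cordeiro's setting.

**Corollary B′.** Let $R$ be discrete, $\mathcal S$ and $\Gamma$ ample, and $\eta$ étale. Let $\theta$ be a continuous associative $\wedge$-preaction with $X$ open in $\mathcal S\times\Gamma$. Then $\mathcal A(\pi)$ is the span of the functions $1_Uf:\mathcal S\to\mathcal A(\eta)$, where $U$ is a compact sheet and $f\in\mathcal A(D_s,\eta)$ for all $s\in U$. The algebra $\mathcal A(\bar\pi)$ is its quotient by the span of the differences $1_Uf-1_Vf$ of such functions with $U\le V$ and $\mathfrak s(U)=\mathfrak s(V)$.

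On a trivial bundle we always use $\theta_s(a,\gamma)=(a,\theta_s\gamma)$, so that $\mathcal A(\bar\pi)=AY$.

**Theorem C.** Let a Hausdorff (for example, discrete) $\mathcal S$ act on a first countable étale groupoid $\Gamma$, which need not be Hausdorff.

1. Assume (T2) for $\Gamma$, and let $A$ be any topological $R$-algebra. Then $\bar T:\mathcal S\ltimes A\Gamma\to AY$ is an isomorphism if and only if $Y_0$ is Hausdorff or $A$ has no sequence of non-zero elements converging to $0$.
2. Suppose the action is on a Banach bundle with a non-zero continuous section over every non-empty open subset of $\Gamma^{(0)}$, such as a Fell line bundle. Then $\bar T$ is an isomorphism if and only if $Y_0$ is Hausdorff.
3. Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$ with its usual topology. If $Y_0$ is not Hausdorff, then $\mathcal S\ltimes\mathbb K\Gamma$ has no injective ring homomorphism into a normed algebra. In particular, it is not isomorphic to $\mathbb KY$ as a ring.

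**Corollary C′.** Let $A$ be a Hausdorff topological $R$-algebra. The map $\bar T:\mathcal S\ltimes A\Gamma\to AY$ is an isomorphism for all actions of discrete inverse semigroups on ample groupoids if and only if every compact subset of $A$ is finite. In that case it is an isomorphism for all actions.

## 3. Local calculus

Fix a quotient map $(p,q)$. The map $p$ sends sheets homeomorphically onto sheets. "Over $N$" means "on $\mathfrak s^{-1}(N)$". Two sheets through the same point over $b$ coincide over a neighbourhood of $b$.

The ring $C(B,R)$ acts on sections by $(h\alpha)(x)=h(\mathfrak sx)\alpha(x)$. The map $T$ is linear for this action, so $I$ and $J$ are submodules. A *cutoff* at $b$ is an $h\in C_c(B,R)$ equal to $1$ near $b$. Cutoffs exist with arbitrarily small support.

Let $Z_b$ consist of the elements of $\mathcal A(\pi)$ that vanish over a neighbourhood of $b$. Since $B$ is Hausdorff, $C_c(U,\pi)\subseteq Z_b$ whenever $b\notin\mathfrak s(U)$.

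**Lemma 1.** If $M$ is a $C(B,R)$-submodule of $\mathcal A(\pi)$, then $M=\bigcap_b(M+Z_b)$.

*Proof.* Suppose that, for each $b$, the section $\alpha$ agrees with some $m_b\in M$ over an open set $N_b\ni b$. There is a compact $K$ such that $\alpha$ vanishes outside $\mathfrak s^{-1}(K)$. Take a partition of unity $(h_i)$ on $K$ subordinate to finitely many sets $N_{b_i}$. Then $\alpha=\sum h_i\alpha=\sum h_im_{b_i}\in M$. ∎

Put $Q_b=\mathcal A(\pi)/(I+Z_b)$. Let $y\in Y$ lie over $b$, and let $f$ be a section of $\bar\pi$ that is continuous near $y$. We define an element $\langle y,f\rangle\in Q_b$.

Choose $x\in p^{-1}(y)$ and $v\in\pi^{-1}(x)$ with $q(v)=f(y)$. Let $\sigma$ be a local inverse of $q$ sending $f(y)$ to $v$. Then
$$\tilde f=\sigma\circ f\circ p\tag{3}$$
is continuous near $x$. It is a section near $x$, because $\pi\tilde f$ fixes $x$, $p\pi\tilde f=p$, and $p$ is locally injective.

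Multiplying $\tilde f$ by a cutoff gives a sheet $U$ and an $\alpha\in C_c(U,\pi)$ with $y\in p(U)$ and $T\alpha=f$ near $y$. Let $\langle y,f\rangle$ be the class of any $\alpha$ with these properties.

If $\beta\in C_c(V,\pi)$ is another choice, then $p(U)=p(V)$ and $T\alpha=T\beta$ over a neighbourhood of $b$. Hence $h\alpha-h\beta\in I$ for a small cutoff $h$. So $\langle y,f\rangle$ is well defined. It is additive in $f$ and depends only on the germ of $f$ at $y$.

**Lemma 2.** Let $\alpha\in\ker T$ and $b\in B$. The class of $\alpha$ in $Q_b$ has the form $\sum_{i=1}^n\langle y_i,f_i\rangle$, where:

* the $y_i$ are distinct points over $b$;
* $f_i$ is continuous on a sheet $P_i\ni y_i$ and zero outside it;
* all the $P_i$ have the same image under $\mathfrak s$, and $\sum f_i=0$.

*Proof.* Write $\alpha=\sum\alpha_k$ with $\alpha_k\in C_c(U_k,\pi)$. The terms with $b\notin\mathfrak s(U_k)$ lie in $Z_b$. Each other term has class $\langle y,T\alpha_k\rangle$, where $y$ is the point of $p(U_k)$ over $b$. Restrict over a small neighbourhood of $b$ and collect the terms with the same $y$. Their sum is zero because $T\alpha=0$. ∎

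The next two lemmas apply to any bundle with the stated properties.

**Lemma 3 (transfer).** Assume (T1). Let $P,P'$ be sheets with $\mathfrak s(P)=\mathfrak s(P')$. A section $g$ that is continuous on $P$ and vanishes outside $P\cap P'$ is continuous on $P'$.

*Proof.* Only points $z'\in P'\setminus P$ need attention. Let $z\in P$ have the same source as $z'$. Then $z\notin P'$, so $g(z)=0_z$. Let $z_i\to z'$ in $P'$. By passing to subnets, it suffices to treat nets lying entirely outside $P$ or entirely inside $P$.

In the first case, $g(z_i)=0_{z_i}\to0_{z'}$. In the second, $z_i\to z$, so $g(z_i)\to0_z$. Then (T1) gives $g(z_i)\to0_{z'}=g(z')$. ∎

**Lemma 4 (splitting).** Assume (T2) and (T3). Let $f$ be continuous on a sheet $P\ni y$ and vanish outside a union $W$ of open sets $W_1,\dots,W_m\subseteq P$. After shrinking $P$ around $y$, we can write $f=\sum f_j$ on $P$, with $f_j$ continuous on $P$ and zero outside $W_j$.

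The support of $f$ need not be contained in $W$, so an ordinary partition of unity does not suffice.

*Proof.* Work inside a compact neighbourhood $K\subseteq P$ of $y$, and restrict to its interior at the end. Choose $K$ open in the ample case, and metrizable in the locally metrizable case.

The set $\{f\ne0\}$ lies in a $\sigma$-compact open subset $W'$ of $W$. If $K$ is metrizable, take $W'=W$. Otherwise, (T3) makes $\{f\ne0\}$ a countable union of compact sets. Each has a $\sigma$-compact open neighbourhood in $W$, by Urysohn's lemma.

There are continuous maps $h_j:W'\to R$ with sum $1$, with $h_j=0$ outside $W_j$, and with all values in one compact set $C\ni0$.

* In the ample case, write $W'$ as a countable disjoint union of compact open sets, each contained in some $W_j$, and use characteristic functions.
* Otherwise, let $\lambda$ be a path from $0$ to $1$ in $R$. The space $W'$ is normal, so it has a real partition of unity $(\phi_j)$ subordinate to $(W_j\cap W')$. Put
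$$h_j=\lambda(\phi_1+\dots+\phi_j)-\lambda(\phi_1+\dots+\phi_{j-1}).$$

Extend $h_j$ by zero and put $f_j=h_jf$. It remains to check continuity at $z\notin W'$, where $f(z)=0_z$. Let $G$ be a neighbourhood of $0_z$. Since $C$ is compact and $C0_z=\{0_z\}$, there is a neighbourhood $G'$ of $0_z$ with $CG'\subseteq G$. Near $z$, the section $f$ takes values in $G'$, so $f_j$ takes values in $G$. ∎

## 4. Proof of Theorem A

### Part 1

Let $\alpha\in\ker T$ and apply Lemma 2. If $Y$ is Hausdorff, shrink the $P_i$ until they are disjoint. Then every $f_i$ is zero.

In the other case, evaluating $\sum f_j=0$ at $y_i$ gives $f_i(y_i)=0$. So $f_i$ vanishes near $y_i$.

Either way, $\alpha$ vanishes in every $Q_b$, and Lemma 1 gives $\alpha\in I$. Finally, if $\pi$ is étale then so is $\bar\pi$, and the zero section of an étale bundle is open.

### Part 2

For a bridge $g$ from $y$ to $y'$, both over $b$, put
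$$\partial g=\langle y,g\rangle-\langle y',g\rangle\in Q_b.$$
If $\alpha,\beta$ represent the two terms as in §3, then $T\alpha=g=T\beta$ over a neighbourhood of $b$. Multiplying by a cutoff shows that $\partial g$ is represented by an element of $J$.

**Claim.** If $\bar\pi$ is tame, the image of $\ker T$ in $Q_b$ is generated by the elements $\partial g$.

We use induction on $n$ in Lemma 2. The case $n\le1$ is trivial. For $n>1$, the section $f_n$ vanishes outside $\bigcup_{i<n}(P_i\cap P_n)$. By Lemma 4, after restricting everything over a smaller neighbourhood of $b$, we have $f_n=\sum_{i<n}g_i$. Here $g_i$ is continuous on $P_n$ and vanishes outside $P_i\cap P_n$. By Lemma 3, it is a bridge from $y_n$ to $y_i$. Therefore
$$\sum_{i\le n}\langle y_i,f_i\rangle=\sum_{i<n}\langle y_i,f_i+g_i\rangle+\sum_{i<n}\partial g_i .$$
Since $\sum_{i<n}(f_i+g_i)=0$, the induction hypothesis proves the claim.

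Hence $\ker T\subseteq J+Z_b$ for every $b$. Lemma 1 gives $\ker T=J$.

### Part 3: necessity

Every $\partial g$ is represented in $\ker T$, so necessity follows from the next proposition. It does not use tameness.

**Proposition 5.** Let $g$ be a bridge from $y$ to $y'$. Let $\omega\to y$ be an ultrafilter containing $\{g\ne0\}$. If $y\not\approx_\omega y'$, then $\partial g\ne0$.

*Proof.* Let $C$ be the $\approx_\omega$-class of $y$. Its points are limits of $\omega$, so they lie over $b=\mathfrak sy$. Let $\Xi$ be the set of lifts of $\omega$ that have a limit in $p^{-1}(C)$. By the definition of $C$, all limits of such a lift lie in $p^{-1}(C)$.

Let $M$ be the group of all sections of $\bar\pi$, continuous or not, modulo those vanishing on a member of $\omega$. Each $\xi\in\Xi$ contains a sheet $V$. Define an additive map
$$\phi_\xi:\mathcal A(\pi)\to M,\qquad\phi_\xi(\alpha)=[\,q\circ\alpha\circ(p|_V)^{-1}\,].$$
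It is independent of $V$, since $p(V\cap V')\in\omega$ for $V,V'\in\xi$.

Let $\alpha\in C_c(U,\pi)$ vanish outside a compact $K\subseteq U$. If $\phi_\xi(\alpha)\ne0$, then $K\in\xi$. So $\xi$ contains $U$ and has a limit in $K$, and consequently $p(U)$ meets $C$. At most one lift of $\omega$ contains $U$, because $p|_U$ is injective.

Conversely, suppose $x\in U$ and $p(x)\in C$. Transporting $\omega$ by $(p|_U)^{-1}$ gives a lift $\xi$ converging to $x$. It lies in $\Xi$, and $\phi_\xi(\alpha)=[T\alpha]$.

It follows that $\Phi=\sum_{\xi\in\Xi}\phi_\xi$ is a well-defined additive map on $\mathcal A(\pi)$. For $\alpha\in C_c(U,\pi)$ it satisfies
$$\Phi(\alpha)=\begin{cases}[T\alpha]&\text{if }p(U)\cap C\ne\emptyset,\\0&\text{otherwise.}\end{cases}$$
This formula shows that $\Phi(I)=0$. Also $\Phi(Z_b)=0$, since each $\xi\in\Xi$ converges to a point over $b$. Thus $\Phi$ descends to $Q_b$. There $\Phi\langle y,g\rangle=[g]\ne0$, while $\Phi\langle y',g\rangle=0$. ∎

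### Part 3: sufficiency

Assume tameness and (L). By the Claim and Lemma 1, it suffices to prove $\partial g=0$ for every bridge $g$.

*Step 1: a single link.* Let $U\ni x$ and $U'\ni x'$ be sheets, with $x,x'$ over $b$. Suppose that a section $f$ of $\bar\pi$ is continuous near $p(x)$, vanishes at $p(x)$, and vanishes outside $p(U\cap U')$. We show that $f$ is continuous near $p(x')$ and that
$$\langle p(x),f\rangle=\langle p(x'),f\rangle.\tag{4}$$

Lift $f$ by (3), using $v=0_x$. For $z$ near $x$ we have $\sigma(0_{p(z)})=0_z$. Restrict $U$ and $U'$ over a small common neighbourhood of $b$. Then $\tilde f$ is continuous on $U$ and vanishes outside $U\cap U'$. By Lemma 3 it is continuous on $U'$.

For a small cutoff $h$, the section $h\tilde f$ therefore belongs to both $C_c(U,\pi)$ and $C_c(U',\pi)$, and $T(h\tilde f)=hf$. This proves the continuity assertion and shows that $h\tilde f$ represents both sides of (4).

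*Step 2: compactness.* Let $g$ be a bridge from $y$ to $y'$ over $b$, with sheets $P,P'$. Consider any ultrafilter $\omega\to y$ containing $\{g\ne0\}$. By (L), there are pairs $(x_j,x_j')$, $1\le j\le k$, each consisting of limits of one lift of $\omega$, with
$$p(x_1)=y,\qquad p(x_j')=p(x_{j+1}),\qquad p(x_k')=y'.$$
All these points lie over $b$. Choose sheets $U_j\ni x_j$ and $U_j'\ni x_j'$. The open set
$$W_\omega=P\cap P'\cap\bigcap_jp(U_j\cap U_j')$$
belongs to $\omega$. It has no point over $b$, since $y\ne y'$.

Finitely many of the sets $W_\omega$ cover $\{g\ne0\}$ near $y$. Otherwise $\{g\ne0\}$, the neighbourhoods of $y$, and the complements of all the $W_\omega$ would have the finite intersection property. An ultrafilter $\omega_0$ containing them would omit $W_{\omega_0}$, a contradiction.

By Lemma 4, over a neighbourhood of $b$ we have $g=\sum_lg_l$, where each $g_l$ is continuous near $y$ and vanishes outside some $W_{\omega_l}$. Apply Step 1 to $g_l$ successively along the chain for $\omega_l$. This gives $\langle y,g_l\rangle=\langle y',g_l\rangle$. Summing over $l$ gives $\partial g=0$. ∎

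### Proof of Corollary A′

Both bundles are tame. In (L), the ultrafilter also converges to $y'$, so the stated condition implies (L).

Conversely, let $y\ne y'$ be limits of $\omega$. Choose sheets $P\ni y$ and $P'\ni y'$ with a common metrizable source image $N$. Then
$$g(z)=\operatorname{dist}\big(\mathfrak sz,\ N\setminus\mathfrak s(P\cap P')\big),\qquad z\in P\cup P',$$
is a bridge with $\{g\ne0\}=P\cap P'\in\omega$. So (L) gives $y\approx_\omega y'$.

If $X$ is Hausdorff, then $\approx_\omega$ is equality, and the condition says that limits in $Y$ are unique. ∎

## 5. Proof of Theorem B

We use the notation of §2.3. For a sheet $U\subseteq\mathcal S$, put $X_U=\{(s,\gamma)\in X:s\in U\}$.

**Lemma 6.** The semigroupoids $X$ and $Y$ are étale, and passing to germs is a quotient map. As bundles of topological bimodules, $\pi$ and $\bar\pi$ are the pullbacks of $\eta$ along local homeomorphisms $X\to\Gamma$ and $Y\to\Gamma$. They are étale, respectively tame, if $\eta$ is.

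*Proof.* The element $U_\gamma=(\mathfrak s|_U)^{-1}(\rho\,\mathfrak s\gamma)$ depends continuously on $\gamma$. So $X_U\to D_U$ is a homeomorphism, and the source map of $X$ is a local homeomorphism. For the range map, use also the continuous involution $(s,\gamma)\mapsto(s^*,\theta_s\gamma)$.

The map $\theta_{u^*u}$ extends the identity of $D_u$. If $u\le s$, then $u=su^*u$, and hence
$$\theta_u=\theta_s\quad\text{on }D_u\cap D_s.\tag{5}$$

For transitivity of $\sim$, suppose $u\le s,t$ and $v\le t,r$, with $\gamma\in D_u\cap D_v$. Then $uv^*v\le s,r$ and $\gamma\in D_{uv^*v}$. By (5), $\sim$ preserves source and range.

Suppose $u\le s$, $v\le t$, $a\in D_u\cap D_s$ and $b\in D_v\cap D_t$. By (5), the products $(u,a)(v,b)$ and $(s,a)(t,b)$, when defined, have the same second coordinate. As $uv\le st$, they are equivalent. It follows that $\sim$ is a congruence. The same argument applies to $\Lambda$.

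Next we note:
$$\text{if }u\le s\in U,\text{ then }W\le U\text{ for every sufficiently small sheet }W\ni u.\tag{6}$$
Indeed, the continuous maps $w\mapsto w$ and $w\mapsto(\mathfrak s|_U)^{-1}(\mathfrak sw)\,w^*w$ preserve sources and agree at $u$. They therefore agree near $u$.

By (6), every $D_{U,V}$ is open. So $Y$ is obtained by gluing the spaces $D_U$ along the open sets $D_{U,V}$, and $\bar\Lambda$ by the corresponding gluing of the $\eta^{-1}(D_U)$. This gives the pullback descriptions and shows that $p$ and $q$ are local homeomorphisms. Continuity of the operations follows by lifting locally.

Finally, being étale and each of (T1)–(T3) pass to pullbacks along local homeomorphisms. ∎

**Lemma 7.** The elements (1) span $I$. Hence $\mathcal S\ltimes\mathcal A(\eta)=\mathcal A(\pi)/I$.

*Proof.* Their span $I'$ is a $C(B,R)$-submodule. Let $U\le V$, and let $f\in C_c(O,\eta)$ for a sheet $O\subseteq D_U\cap D_V$. The copies of $O$ in $X_U$ and $X_V$ have the same image in $Y$, and $T\delta_Uf=T\delta_Vf$. Thus $I'\subseteq I$.

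Conversely, take a generator $\alpha-\beta$ of $I$ and a point $b\in B$. If its two sheets have no point over $b$, it lies in $Z_b$. Otherwise they pass through points $(s,\gamma)\sim(t,\gamma)$ over $b$. Choose $u\le s,t$ with $\gamma\in D_u$. By (6), there are sheets $U\ni s$, $V\ni t$ and $W\ni u$ with $W\le U,V$.

For a small cutoff $h$, we have $h\alpha=\delta_Uf$ and $h\beta=\delta_Vf$ for one section $f\in\mathcal A(D_U\cap D_V\cap D_W,\eta)$. Then
$$h(\alpha-\beta)=(\delta_Uf-\delta_Wf)+(\delta_Wf-\delta_Vf)\in I'.$$
Lemma 1 gives $I\subseteq I'$. ∎

**Part 1** follows from Lemmas 6 and 7 and Theorem A(1).

**Part 2.** The section $T\delta_Uf$ takes the value $[U_\gamma,f(\gamma)]$ at $[U_\gamma,\gamma]$ and is zero elsewhere. Hence $T\delta_Uf=T\delta_Vf'$ if and only if $f=f'$ and $f$ vanishes outside $D_{U,V}$. In particular, the elements (2) lie in $\ker T$.

By Theorem A(2), $\ker T=J$. A partition of unity on $B$ writes each generator of $J$ as a sum of differences $\delta_Uf-\delta_Vf'$ lying in $\ker T$. These are of the form (2). The last assertion follows from Theorem A(3) and Lemma 7.

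**Part 3.** An ideal of a groupoid is a subgroupoid that contains $\gamma$ exactly when it contains $\mathfrak s\gamma$. Applying this twice gives
$$\gamma\in D_s\iff\mathfrak s\gamma\in D_s.\tag{7}$$
Thus $\tau[s,\gamma]=[s,\mathfrak s\gamma]$ defines a continuous map $\tau:Y\to Y_0$.

Let $\alpha\in\ker T$ and apply Lemma 2. Since $Y_0$ is Hausdorff, we may assume that $P_i\cap P_j=\emptyset$ whenever $\tau y_i\ne\tau y_j$. Then the $f_i$ with a fixed value $\tau y_i=[s,b]$ already sum to zero.

Choose a sheet $U\ni s$. By (7), these $y_i$ lie in $p(X_U)$, and after shrinking so do their sheets $P_i$. The pair $(p,q)$ identifies the bundles over $X_U$ and $p(X_U)$. So the lifts of these $f_i$ to $X_U$ sum to zero, and hence so do the corresponding $\langle y_i,f_i\rangle$.

Thus $\alpha$ vanishes in every $Q_b$, and $\alpha\in I$. ∎

### Proof of Corollary B′

Pass to the anchored bundle over $\mathfrak s(\mathcal S)\times\Gamma$. Since $\eta$ is locally injective, a continuous section of this bundle is locally independent of the first variable.

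Cut supports into disjoint compact open boxes. This shows that the sectional module of an open set $D$ is spanned by the sections $1_N\otimes f$, where $N$ is compact open, $f\in C_c(O,\eta)$ for a compact sheet $O$, and $N\times O\subseteq D$. Taking $D=D_U$ shows that $\mathcal A(\pi)$ is spanned by functions of the stated form. Taking $D=D_U\cap D_V$ shows that the relations (1) are sums of the stated differences.

Conversely, let $U$ be a compact sheet and $f\in\mathcal A(D_s,\eta)$ for all $s\in U$. For each $s$, write $f$ as a sum of sections on compact sheets in $D_s$. By the tube lemma, these sheets lie in $D_{s'}$ for all $s'$ near $s$. Partitioning $U$ into small compact open sets gives $1_Uf\in\mathcal A(\pi)$.

All the stated differences lie in $\ker T$. Theorem B(1) completes the proof. ∎

## 6. Proof of Theorem C

Let $\Gamma$ be a groupoid and $\mathcal S$ Hausdorff. For sheets $U,V\subseteq\mathcal S$, put
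$$N=D_U\cap D_V\cap\Gamma^{(0)},\qquad W=N\cap D_{U,V}.$$
For $f\in C_c(N,\eta)$, let $m(f)$ be the class of $\delta_Uf-\delta_Vf$ in the crossed product.

**Lemma 8.** If $f\in C_c(W,\eta)$, then $m(f)=0$. If $f\in C_c(N,\eta)$ vanishes outside $W$, but vanishes on no neighbourhood of some $b\in N\setminus W$, then $0\ne m(f)\in\ker\bar T$.

*Proof.* In the first case, $\delta_Uf-\delta_Vf$ is a generator of $I$.

In the second case, $g=T\delta_Uf=T\delta_Vf$ is a bridge from $y=[U_b,b]$ to $y'=[V_b,b]$. Some ultrafilter $\omega\to y$ contains $\{g\ne0\}$.

If an ultrafilter on $X$ converges to both $(s,\gamma)$ and $(t,\gamma')$, then $s=t$ and $\mathfrak s\gamma=\mathfrak s\gamma'$, because $\mathcal S$ and $\Gamma^{(0)}$ are Hausdorff. So $\tau$ is constant on $\approx_\omega$-classes. But $\tau y=y\ne y'=\tau y'$. Proposition 5 gives $\delta_Uf-\delta_Vf\notin I$. ∎

### Parts 1 and 2

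If $Y_0$ is Hausdorff, apply Theorem B(3).

Suppose that $A$ has no sequence of non-zero elements converging to $0$. Since $Y$ is first countable, continuous $A$-valued functions on open subsets of $Y$ have open zero sets. Theorem A(1) and Lemma 7 show that $\bar T$ is an isomorphism.

Now suppose that $Y_0$ is not Hausdorff. Two inseparable points have the same source $b$, so they have the form $[U_b,b]\ne[V_b,b]$. For these sheets $U,V$ we have $b\in N\setminus W$ and $b\in\overline W$.

Fix a compact neighbourhood $K\subseteq N$ of $b$. As $\Gamma^{(0)}$ is first countable and Hausdorff, we can choose disjoint non-empty open sets $N_k\subseteq W\cap K$ such that every neighbourhood of $b$ contains all but finitely many of them. We will choose non-zero sections $f_k\in C_c(N_k,\eta)$. Their sum $f$ is automatically continuous away from $b$.

* In Part 1, let $0\ne a_k\to0$. By (T2), choose $h_k\in C_c(N_k,R)$ attaining the value $1$, with all values in one compact set $C$ independent of $k$. Put $f_k=h_ka_k$. The sets $Ca_k$ eventually lie in any given neighbourhood of $0$, so $f$ is continuous at $b$.
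* In Part 2, cut off and rescale non-zero sections to get $\|f_k\|_\infty\le1/k$. Again $f$ is continuous at $b$.

In both cases Lemma 8 shows that $\bar T$ is not injective.

### Part 3

We use a gliding hump argument of the kind introduced in automatic continuity by Bade and Curtis [BC]. Keep $U,V,b,K$ and $N_k$ as above.

The set $E=\{s^*s:s\in U\}$ is a sheet with $N\subseteq D_E$, and it acts as the identity on $N$. We have $UE=U$ and $VE\le V$. For $u\in C_c(N,\mathbb K)$, let $e(u)$ be the class of $\delta_Eu$. Convolution gives
$$\delta_Uf*\delta_Eu=\delta_U(fu),\qquad\delta_Vf*\delta_Eu=\delta_{VE}(fu).$$
By (1), it follows that
$$m(f)\,e(u)=m(fu).\tag{8}$$

Choose non-zero $f_k\in C_c(N_k,\mathbb R)$ with $0\le f_k\le1/k$. Partition $\mathbb N$ into infinite sets $L_1,L_2,\dots$, and put $u_n=\sum_{k\in L_n}f_k$. Lemma 8 gives $m(u_n^2)\ne0$.

Suppose the crossed product is a subring of a normed algebra. Choose positive integers $\lambda_n$ with
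$$\lambda_n\|m(u_n^2)\|>n\,\|e(u_n)\|,$$
and define
$$w=\sum_n\min(\lambda_nu_n,2^{-n})\in C_c(N,\mathbb R).$$

The sets $\{u_n\ne0\}$ are disjoint. So $wu_n$ and $\lambda_nu_n^2$ agree outside the compact set $\{u_n\ge2^{-n}/\lambda_n\}\subseteq W$. By (8) and Lemma 8,
$$m(w)\,e(u_n)=\lambda_nm(u_n^2).$$
Therefore $n\|e(u_n)\|<\|m(w)\|\,\|e(u_n)\|$, and so $\|m(w)\|>n$ for every $n$. This is impossible.

On the other hand, $\mathbb KY$ has the submultiplicative norm $\|\alpha\|=\sup_b\sum_{\mathfrak sy=b}|\alpha(y)|$. Hence the two rings are not isomorphic. ∎

### Proof of Corollary C′

If compact subsets of $A$ are finite, then continuous maps from locally compact spaces to $A$ are locally constant. Apply Theorem A(1) and Lemma 7.

Otherwise, after a translation, $0$ is a non-isolated point of a compact set $C\subseteq A$. Let $\Gamma$ be the Stone–Čech compactification of the discrete set $C\setminus\{0\}$, regarded as a groupoid of units. Extend the inclusion to $f:\Gamma\to C$. The image of $f$ is closed, so $f(b)=0$ for some $b$. The set $W=\{f\ne0\}$ is open and dense.

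Let $\mathcal S$ consist of the compact open subsets $F\subseteq W$, multiplied by intersection, together with a group $\{1,g\}$ of order two whose elements act as identities on each $F$. Let $\mathcal S$ act by identity maps, with $D_F=F$ and $D_1=D_g=\Gamma$.

For $U=\{1\}$ and $V=\{g\}$ we have $D_{U,V}=W$. Lemma 8, which does not use first countability, shows that $\bar T$ is not injective. ∎

## 7. Sharpness

Let $Y=\mathbb N\cup\{\infty_1,\infty_2,\infty_3\}$, where each $Y_j=\mathbb N\cup\{\infty_j\}$ is an open copy of the one-point compactification $B$ of $\mathbb N$. Any space étale over $B$ is an étale semigroupoid with $\mathfrak r=\mathfrak s$ and $xx'=x$.

**Chains are needed in (L).** Take $X=(Y_1\cup Y_2)\sqcup(Y_2\cup Y_3)$ with complex coefficients. Corollary A′ gives $\ker T=I$. However, no ultrafilter on $X$ converges both to a point above $\infty_1$ and to a point above $\infty_3$.

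**(T1) cannot be dropped from Theorem A(2).** Take $R=\mathbb F_2$, and let $e_1,e_2,e_3$ be the non-zero vectors of $\mathbb F_2^2$. Give $\bar\pi$ the fibre $\mathbb F_2^2$ over each $n$, the zero fibre over each $\infty_j$, and the zero product. Points over $\mathbb N$ are isolated. The basic neighbourhoods of $0_{\infty_j}$ are
$$\{0_{\infty_j}\}\cup\big(\{0,e_j\}\times\{n:n\ge n_0\}\big).$$
This bundle satisfies (T2) and (T3). Let $\pi$ be its pullback to $X=Y_1\sqcup Y_2\sqcup Y_3$.

Up to finitely many values, a section in some $C_c(U,\pi)$ lives on a single $Y_j$ and takes values in $\mathbb F_2e_j$. These three lines meet pairwise in $0$, so every element of $J$ is finitely supported.

Let $\alpha_j$ equal $e_j$ on the copy of $\mathbb N$ in $Y_j$. Since $e_1+e_2+e_3=0$, we obtain $\alpha_1+\alpha_2+\alpha_3\in\ker T\setminus J$.

In Theorem A, conditions (T2) and (T3) enter only through Lemma 4. I do not know whether they can be removed.

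**The definition for non-discrete $\mathcal S$.** Case (II) of the naive crossed product theorem in the arXiv version of [C, §5.2] uses the compact-open topology on $\mathcal A(\eta)$. As stated, this admits too many functions.

Let $\mathcal S=B$ and $\Gamma=\mathbb N$ be groupoids of units, with the trivial action and coefficients $\mathbb F_2$. Then $\mathcal A(\pi)=C_c(B\times\mathbb N,\mathbb F_2)$ is countable. For each $L\subseteq\mathbb N$, the map sending $n\in L$ to $1_{\{n\}}$ and all other points of $B$ to $0$ is continuous for the compact-open topology. So that version of the naive crossed product is uncountable. We have not used that case, and Corollary B′ replaces it in the ample setting.
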